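\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\spn}{span}

\title{A Short Classification of Low-order Lie--Poisson Brackets\\
and Their Casimir Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Thiffeault--Morrison classification of
Lie--Poisson brackets built from Lie algebra extensions of order at most four.
The proof examines a single nilpotent matrix and its kernel.  This produces a
family of normal forms valid at every order, and one inequality shows that
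through order four the family misses only the Abelian bracket and two others.
The coextension formulas for the Casimir invariants are then obtained from the
chain rule.  We recover the invariants of all the low-order brackets and prove
that there are no others whose densities depend only on the values of the
fields.
\end{abstract}

\section{Introduction}

The subject of this paper is the family of Lie--Poisson brackets defined on
$n$-tuples of elements of one Lie algebra.  Such brackets govern the heavy
top~\cite{HM}, reduced magnetohydrodynamics (MHD)~\cite{MH}, and a four-field
model of tokamak dynamics~\cite{HHM}.  Their Casimir invariants constrain the
motion for any choice of Hamiltonian, and are the starting point of the
energy-Casimir test for stability~\cite{HMRW}.

Thiffeault and Morrison~\cite{TM} reduced the classification of these brackets
to the solvable case.  They found that, up to complex linear changes of
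coordinates, there are $1$, $2$, $4$, and $9$ solvable brackets of orders $1$,
$2$, $3$, and $4$, none containing a free parameter.  Their derivation adds one
cocycle at a time, removes coboundaries, and merges the surviving cases by
transformations found individually.  They also gave formulas for Casimir
invariants and tabulated the invariants of each normal form.  We reprove these
results here, using only linear algebra and calculus.

Yanovski~\cite{Y1} observed that the brackets correspond to commutative
associative algebras, the solvable ones to nilpotent algebras~$N$.  In that
language the list is classical~\cite{Hazlett,Mazzola}.  De Graaf~\cite{deGraaf}
derives it from central extensions and orbits of automorphism groups.  The
shortest proof we know of is Poonen's~\cite{Poonen}, which sorts the algebras
into cases according to the numbers $\dim N^i/N^{i+1}$.  Closest to our argument
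is the structure theorem for stretched local rings of Sally~\cite{Sally} and of
Elias and Valla~\cite{EV}.  The family of normal forms in
Section~\ref{sec:family}, and the idea of diagonalizing a quadratic form on the
generators annihilated by a distinguished one, are due to them.  Elias and
Valla obtain the distinguished generator from a separate proposition, prove two
lemmas on the annihilator, and finish by comparing Hilbert functions in two
cases.  All of these algebraic works go well beyond the statement needed here.

Our simplification is to begin with any element $x$ whose nonzero powers go as
high as possible, and to ask one question: do $x^2,x^3,\dots$ span $N^2$?  If
they do, splitting off the kernel of multiplication by $x$ gives the normal
form at once.  If they do not, a single inequality leaves only a binary
quadratic form to be factored.  There is no cohomology, no induction on the
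order, and no division into cases by the numbers $\dim N^i/N^{i+1}$.  The same
argument supplies invariants that tell the normal forms apart.

For the Casimir invariants we build on Yanovski's coordinate-free description
of the Casimir condition and of the nonsingular coextension~\cite{Y2}.  We add
the classical device of evaluating a function at a nilpotent displacement by
its Taylor series~\cite{Weil}.  The device has been used for invariants of
truncated current algebras~\cite{RT} and for linear equations on
Hessians~\cite{Ciosmak}, and traces of algebra-valued fields are familiar as
conserved densities~\cite{SZ}.  Here it replaces the ansatz and the recursion
of~\cite{TM}.

The paper is arranged as follows.  Section~\ref{sec:LP} defines the brackets
and the associated algebras.  Section~\ref{sec:class} contains the whole proof
of the classification, which is summarized in Theorem~\ref{thm:class}.  In
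Section~\ref{sec:cas} we derive the Casimir formulas for arbitrary order, and
in Section~\ref{sec:low} we apply them to the normal forms.
Section~\ref{sec:disc} has some closing remarks.

\section{Lie--Poisson Brackets}
\label{sec:LP}

Let $\mathfrak g$ be a Lie algebra.  An \emph{extension of order} $n$, in the
sense of~\cite{TM}, is a bracket
\begin{equation}
 [\alpha,\beta]_\lambda={W_\lambda}^{\mu\nu}\,[\alpha_\mu,\beta_\nu]
 \label{eq:ext}
\end{equation}
on $\mathfrak g^n$, with repeated indices summed.  The constants
${W_\lambda}^{\mu\nu}$ are symmetric in $\mu$ and $\nu$, and the matrices
$W^{(\nu)}$ with entries ${[W^{(\nu)}]_\lambda}^\mu={W_\lambda}^{\mu\nu}$
commute.  The associated Lie--Poisson bracket is
\begin{equation}
 \{F,G\}={W_\lambda}^{\mu\nu}\left\langle \xi^\lambda,
 \left[\frac{\delta F}{\delta\xi^\mu},\frac{\delta G}{\delta\xi^\nu}\right]
 \right\rangle .
 \label{eq:LP}
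\end{equation}
Two extensions are \emph{equivalent} if their tensors $W$ differ by a linear
change of coordinates.  As in~\cite{TM}, the classification allows complex
changes.

Following Yanovski~\cite{Y1}, let $B$ be the algebra with basis
$e^1,\dots,e^n$ and product
\[
 e^\mu e^\nu={W_\lambda}^{\mu\nu}\,e^\lambda .
\]
The symmetry of $W$ says that $B$ is commutative.  Since $W^{(\nu)}$ is the
matrix of multiplication by $e^\nu$, the commutation of these matrices says
that $a(bc)=b(ac)$, which for a commutative product is associativity.  The
bracket \eqref{eq:ext} is that of $B\otimes\mathfrak g$, and equivalence of
extensions is isomorphism of the algebras $B$.

From now on all algebras are finite-dimensional, commutative, and associative,
and need not have a unit.  We write $B^k$ for the span of the products of $k$
elements, and $\Ann B=\{c\in B: cB=0\}$.

\section{Classification of Extensions}
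\label{sec:class}

We first reduce the problem to nilpotent algebras.  We then derive a family of
normal forms at arbitrary order, and finally find what the family omits when
$n\le4$.  The ground field in this section is $\C$.

\subsection{Direct Sum Structure}
\label{sec:blocks}

For $a\in B$, the kernel and the range of multiplication by $a^n$ are
complementary ideals.  We may therefore split $B$ into a direct sum of ideals,
in each of which every multiplication is nilpotent or bijective.  Consider one
such summand.

If all its multiplications are nilpotent, they can be made strictly triangular
simultaneously, so the summand is a nilpotent algebra $N$.  The extension is
then called \emph{solvable}.

Otherwise multiplication by some $a$ is bijective.  Choose $e$ with $ae=a$.
Then $a(eb-b)=0$ for all $b$, so $e=1$ is a unit.  If $t$ is an eigenvalue of
multiplication by $b$, then multiplication by $b-t1$ is not bijective, hence is
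nilpotent.  The summand is thus
\[
 A=\C1\oplus N ,
\]
where $N$ is its ideal of nilpotent elements.  The extension is then called
\emph{semidirect}.  We put $e^0=1$, so that $W^{(0)}=I$, and keep the letter $n$
for $\dim N$.  Since $A$ and $N$ determine each other, only nilpotent algebras
remain to be classified.

\subsection{A Family of Normal Forms}
\label{sec:family}

Let $N$ be nilpotent of dimension $n$.  If $N^2=0$ we have the Abelian
extension, so assume $N^2\ne0$.  Choose $x\in N$ and $p$ with $x^p\neq0$ and $p$
as large as possible.  The identity $2ab=(a+b)^2-a^2-b^2$ shows that $p\ge2$.
The powers $x,\dots,x^p$ are linearly independent, as one sees on multiplying a
relation with lowest term $x^j$ by $x^{p-j}$.

Suppose that
\begin{equation}
 N^2=\spn(x^2,\dots,x^p).
 \label{eq:chain}
\end{equation}
Multiplication by $x$ maps $N$ into $N^2$, and maps $\spn(x,\dots,x^{p-1})$
isomorphically onto $N^2$.  Its kernel $Z$ is therefore a complement of that
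span.  Writing $Z=\C x^p\oplus V$, we have
\[
 N=\spn(x,\dots,x^p)\oplus V,\qquad xV=0 .
\]
A product of two elements of $V$ lies in $Z\cap N^2=\C x^p$.  The product on
$V$ is thus $x^p$ times a symmetric bilinear form, of rank $r$ say.
Diagonalizing the form gives a basis $y_1,\dots,y_{n-p}$ of $V$ with
\begin{equation}
 x^{p+1}=0,\qquad xy_i=0,\qquad
 y_iy_j=\begin{cases}x^p,& i=j\le r,\\ 0,&\text{otherwise.}\end{cases}
 \label{eq:Npr}
\end{equation}
We call this algebra $N(p,r)$.

Every pair with $2\le p\le n$ and $0\le r\le n-p$ occurs, because in
\eqref{eq:Npr} any triple product involving a $y_i$ vanishes, however it is
bracketed.  The annihilator is spanned by $x^p$ and the $y_i$ with $i>r$.  Hence
\[
 \dim N^2=p-1,\qquad \dim\Ann N=n-p-r+1,
\]
and different pairs give inequivalent extensions.  The algebra $N(n,0)$ is the
Leibniz extension.

\subsection{Low-order Extensions}
\label{sec:loworder}

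Now let $n\le4$ and suppose that \eqref{eq:chain} fails, so that
$\dim N^2>p-1$.

The codimension of $N^2$ is at least two.  Indeed, if $N=\C z+N^2$, then
$N^k=\C z^k+N^{k+1}$ for every $k$, so the powers of $z$ span $N$.  As
$z^{p+1}=0$, this gives $n=p$.  Then $x,\dots,x^p$ is a basis and
\eqref{eq:chain} holds, contrary to assumption.  Therefore
\begin{equation}
 1\le p-1<\dim N^2\le n-2\le2 ,
 \label{eq:squeeze}
\end{equation}
which forces $n=4$, $p=2$, and $\dim N^2=2$.

Since $p=2$ all cubes vanish, and so $N^3=0$ by the identity
\[
 6abc=(a+b+c)^3-(a+b)^3-(b+c)^3-(a+c)^3+a^3+b^3+c^3 .
\]
Let $V$ be a complement of $N^2$.  The product maps the three-dimensional space
$\mathrm{Sym}^2V$ onto the two-dimensional space $N^2$, so $N$ is determined by
one quadratic relation in two variables.  This relation factors over $\C$, and
in a suitable basis $u,v$ of $V$ it reads $uv=0$ or $v^2=0$.  We obtain two
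algebras, both with $N^3=0$:
\[
 E_1=\spn(u,u^2,v,v^2),\quad uv=0;\qquad\qquad
 E_2=\spn(u,u^2,v,uv),\quad v^2=0 .
\]
They are not isomorphic, because only $E_2$ has an element outside $N^2$ whose
square is zero.  Neither is an $N(p,r)$, because in that family $\dim N^2=2$
implies $x^3\neq0$.

There are $n(n-1)/2$ admissible pairs $(p,r)$, and we have proved the
following.

\begin{theorem}[Thiffeault--Morrison]
\label{thm:class}
Over $\C$, every extension is a direct sum of solvable and semidirect ones, and
the semidirect extensions correspond bijectively to the solvable ones by
adjoining a unit.  A solvable extension of order $n\le4$ is equivalent to
exactly one of the following: the Abelian extension; $N(p,r)$ with $2\le p\le n$
and $0\le r\le n-p$; or, when $n=4$, $E_1$ or $E_2$.  There are thus $1$, $2$,
$4$, and $9$ normal forms for $n=1,2,3,4$, and all their coefficients are $0$
or~$1$.
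\end{theorem}

Table~\ref{tab:forms} gives the bases in which these algebras become the
tensors listed in~\cite{TM}.

\begin{table}[htbp]
\caption{The non-Abelian normal forms, with the case labels of~\cite{TM}.  Here
$z_\pm=(x\pm\mathrm i y_1)/\sqrt2$.  The Abelian extension is Case 1 for $n=3$
and Case 1a for $n=4$.}
\label{tab:forms}
\medskip
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllll}\hline
$n$&Case&Algebra&$e^1,\dots,e^n$&Nonzero products\\ \hline
2&  &$N(2,0)$&$x,\ x^2$&$e^1e^1=e^2$\\ \hline
3&2 &$N(2,1)$&$z_+,\ z_-,\ x^2$&$e^1e^2=e^3$\\
 &3 &$N(2,0)$&$x,\ x^2,\ y_1$&$e^1e^1=e^2$\\
 &4 &$N(3,0)$&$x,\ x^2,\ x^3$&$e^1e^1=e^2,\ \ e^1e^2=e^3$\\ \hline
4&1b&$N(2,2)$&$z_+,\ y_2,\ z_-,\ x^2$&$e^1e^3=e^2e^2=e^4$\\
 &2 &$N(2,1)$&$z_+,\ z_-,\ x^2,\ y_2$&$e^1e^2=e^3$\\
 &3a&$N(2,0)$&$x,\ x^2,\ y_1,\ y_2$&$e^1e^1=e^2$\\
 &3b&$E_1$&$u,\ u^2,\ v,\ v^2$&$e^1e^1=e^2,\ \ e^3e^3=e^4$\\
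 &3c&$E_2$&$u,\ u^2,\ v,\ uv$&$e^1e^1=e^2,\ \ e^1e^3=e^4$\\
 &3d&$N(3,1)$&$x,\ x^2,\ y_1,\ x^3$&$e^1e^1=e^2,\ \ e^1e^2=e^3e^3=e^4$\\
 &4a&$N(3,0)$&$x,\ x^2,\ x^3,\ y_1$&$e^1e^1=e^2,\ \ e^1e^2=e^3$\\
 &4b&$N(4,0)$&$x,\ x^2,\ x^3,\ x^4$&$e^\mu e^\nu=e^{\mu+\nu}$ for $\mu+\nu\le4$\\
\hline
\end{tabular}
\end{table}

\section{Casimir Invariants for Extensions}
\label{sec:cas}

The order is arbitrary in this section.  As in~\cite{TM}, the inner bracket is
the canonical bracket of functions on a plane domain $\Omega$, boundary terms
are discarded, and we look for invariants of the form
$\int_\Omega\Cas(\xi)\,d^2x$.  We call $\Cas$ a \emph{Casimir density}.  The
ground field $\K$ is either $\R$, with all functions smooth, or $\C$, with
$\Cas$ and the arbitrary functions below entire.

\subsection{Casimir Condition}

Regard $\xi$ as taking values in the dual space $B^*$, with
$\xi^\mu=\xi(e^\mu)$.  The algebra acts on $B^*$ by $(a\eta)(b)=\eta(ab)$.  We
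write $\pd_\eta$ for the derivative in a constant direction $\eta\in B^*$, and
$\Cas_{,\mu}$ for $\pd\Cas/\pd\xi^\mu$.

An integration by parts in \eqref{eq:LP} shows that $\Cas$ is a Casimir density
if and only if
\[
 0={W_\lambda}^{\mu\nu}\,[\Cas_{,\mu},\xi^\lambda]
  ={W_\lambda}^{\mu\nu}\,\Cas_{,\mu\sigma}\,[\xi^\sigma,\xi^\lambda]
\]
for all $\nu$ and all fields $\xi$.  The value and the two first derivatives of
$\xi$ at a point can be prescribed freely.  The condition is therefore that
${W_\lambda}^{\mu\nu}\Cas_{,\mu\sigma}$ be symmetric in $\lambda$ and $\sigma$,
that is~\cite{TM,Y2},
\begin{equation}
 \pd_{a\eta}\,\pd_\zeta\,\Cas=\pd_\eta\,\pd_{a\zeta}\,\Cas
 \qquad\text{for all } a\in B \text{ and } \eta,\zeta\in B^* .
 \label{eq:cond}
\end{equation}

For $A=\K1\oplus N$ the choice $a=1$ imposes nothing, and the restriction map
$A^*\to N^*$ is onto and commutes with the action of $N$.  Hence the Casimir
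densities of $N$ are exactly those of $A$ that do not involve $\xi^0$.

\subsection{Direct Sum}
\label{sec:sum}

The vectors $a\eta$ span the space of functionals that vanish on $\Ann B$.  So
a function $h$ is killed by every $\pd_{a\eta}$ exactly when it depends only on
the restriction of $\xi$ to $\Ann B$.  We call such a function \emph{null}; it
satisfies \eqref{eq:cond} trivially.

Let $B=B_1\oplus B_2$ be a direct sum of ideals, and let $\Cas(\xi_1,\xi_2)$
satisfy \eqref{eq:cond}.  Then $\Cas_1=\Cas(\xi_1,0)$ and
$\Cas_2=\Cas(0,\xi_2)$ satisfy it for $B_1$ and $B_2$.  For $a\in B_1$ and
$\zeta\in B_2^*$ we have $a\zeta=0$, so \eqref{eq:cond} shows that
$\pd_{a\eta}\Cas$ is independent of $\xi_2$.  Thus $\pd_{a\eta}$ kills
$\Cas-\Cas_1-\Cas_2$, and the same holds for $a\in B_2$.  It follows that
\begin{equation}
 \Cas=\Cas_1(\xi_1)+\Cas_2(\xi_2)+h,\qquad h\text{ null}.
 \label{eq:sum}
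\end{equation}
Conversely, every such sum of Casimir densities satisfies \eqref{eq:cond}.

\subsection{Solution of the Casimir Problem}

Let $A=\K1\oplus N$ with $N\ne0$, and choose the basis so that $e^n\in\Ann N$.
Let $\eps(a)$ be the coefficient of $e^n$ in $a$.  The solution depends on the
matrix
\[
 g^{\mu\nu}={W_n}^{\mu\nu}=\eps(e^\mu e^\nu),\qquad 1\le\mu,\nu\le n-1 .
\]

This matrix is nonsingular exactly when $\dim\Ann N=1$.  A larger annihilator
meets $\spn(e^1,\dots,e^{n-1})$ and so makes $g$ singular.  Conversely, let
$\Ann N=\K e^n$.  Any nonzero ideal of $A$ then contains $e^n$, as we see by
multiplying one of its elements by elements of $N$ for as long as the result
stays nonzero.  The radical of the form $\eps(ab)$ is an ideal on which $\eps$
vanishes, so it is zero.  This form is the orthogonal sum of $g$ and a form on
$\spn(1,e^n)$, so $g$ is nonsingular.

We need one piece of calculus.  In an algebra with unit, let $X=t1+Y$ with $Y$
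ranging over a nilpotent ideal of codimension one.  For a function $F$ of one
variable, define the finite sum
\[
 F(X)=\sum_{k\ge0}\frac{1}{k!}\,F^{(k)}(t)\,Y^k .
\]
Differentiating term by term, along $1$ and along the ideal, gives the chain
rule $\pd_uF(X)=F'(X)\,u$.  Hence
\begin{equation}
 \pd_u\,\pd_v\,F(X)=F''(X)\,uv .
 \label{eq:chainrule}
\end{equation}

\subsubsection{Nonsingular $g$}

Let $e_0,\dots,e_n$ be the basis of $A$ with
$\eps(e_\mu e^\nu)={\delta_\mu}^\nu$.  In terms of the inverse matrix
$g_{\tau\sigma}$,
\[
 e_n=1,\qquad e_0=e^n,\qquad e_\tau=g_{\tau\sigma}\,e^\sigma\quad(0<\tau<n).
\]
Identify $\xi\in A^*$ with the element
\[
 X=\xi^\mu e_\mu=\xi^n1+Y,\qquad Y=\sum_{\mu=0}^{n-1}\xi^\mu e_\mu\in N .
\]
Then $\xi(a)=\eps(aX)$, and the action of $A$ on $A^*$ becomes multiplication.
By \eqref{eq:chainrule}, the second derivative of $\eps(e^\nu F(X))$ along $u$
and $v$ depends only on $uv$, so this function satisfies \eqref{eq:cond}.  For
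$\nu=n$ it equals $F(\xi^n)$.  For $\nu<n$, with $f_\nu=F'$, it equals
\begin{equation}
 \Cas^\nu=\sum_{k=1}^{n}\frac1{k!}\,\eps(e^\nu Y^k)\,f_\nu^{(k-1)}(\xi^n).
 \label{eq:Cnu}
\end{equation}
This is the series of~\cite[Section 5.4.1]{TM}, whose coextension coefficients
are the numbers $\eps(e^\mu e_\tau e_\sigma)$.

Conversely, let $\Cas$ be any solution of \eqref{eq:cond}, and let
$D=\pd/\pd\xi^n$ be the derivative along the unit.  Then
$\pd_u\pd_v\Cas=D\,\pd_{uv}\Cas$.  For a fixed direction $Y\in N$, induction
gives $(\pd_Y)^k\Cas=D^{k-1}\pd_{Y^k}\Cas$, which vanishes for $k>n$.  Taylor's
formula along $Y$ is therefore exact:
\[
 \Cas(t1+Y)=\Cas(t1)+\sum_{k=1}^n\frac1{k!}\,
 \bigl(D^{k-1}\pd_{Y^k}\Cas\bigr)(t1).
\]
Substitute $Y^k=\sum_{\nu<n}\eps(e^\nu Y^k)\,e_\nu$, and put
$f_n(t)=\Cas(t1)$ and $f_\nu(t)=\Cas_{,\nu}(t1)$ for $\nu<n$.  We obtain
\begin{equation}
 \Cas=f_n(\xi^n)+\Cas^0+\dots+\Cas^{n-1}.
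 \label{eq:general}
\end{equation}
Finally, the chain rule with $u=e_0=e^n$ gives $\Cas_{,0}=f_0(\xi^n)$.  We have
shown the following.

\begin{theorem}
\label{thm:cas}
If $g$ is nonsingular, the Casimir densities of the semidirect extension are
exactly the functions \eqref{eq:general}, with $f_0,\dots,f_n$ arbitrary.  Those
of the solvable extension are obtained by setting $f_0=0$.
\end{theorem}

\subsubsection{Singular $g$}
\label{sec:sing}

Here the semidirect extension adds only a constant multiple of $\xi^0$ to the
densities of $N$.  To see this, let $\theta\in A^*$ be the coefficient of $1$,
so that $\pd_\theta=\pd/\pd\xi^0$.  For $c\in\Ann N$ we have
$c\eta=\eta(c)\,\theta$.  Given $\zeta$, the inequality $\dim\Ann N\ge2$ lets us
choose a nonzero $c\in\Ann N$ with $\zeta(c)=0$, and then $\eta$ with
$\eta(c)=1$.  Now \eqref{eq:cond} reads $\pd_\theta\pd_\zeta\Cas=0$, so
$\Cas_{,0}$ is constant.

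The chain rule also proves the formula of~\cite[Section 5.4.2]{TM} for the
densities of $N$.  We include the argument for completeness; it is not used
later.  Take $\K=\R$ and let $g_{\mu\nu}$ be the Moore--Penrose inverse of $g$.
Let $U\subset\spn(e^1,\dots,e^{n-1})$ be the range of $g$, and let $P$ be the
orthogonal projection onto $U$.  Then $N=U\oplus J$ with $J=\ker g\oplus\R e^n$.

Write $N^*=\R\eps\oplus M$, where $M=\{\eta:\eta^n=0\}$ contains every $a\eta$
with $a\in N$.  For $\eta\in M$ put
$\eta^\sharp=g_{\mu\nu}\eta^\mu e^\nu\in U$.  Thus $(u\eps)^\sharp=u$ for
$u\in U$, and $\eta^\sharp=0$ when $\eta$ vanishes on $U$.  The coextension
of~\cite{TM} is the product
\[
 \eta*\zeta=\eta^\sharp\zeta+\zeta^\sharp\eta-\eta^\sharp\zeta^\sharp\eps
\]
on $M$, which we extend to $N^*$ by making $\eps$ the unit.  The two hypotheses
made there are that $*$ is associative, and that $P$ commutes with each matrix
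$({W_\sigma}^{\mu\nu})_{\mu,\nu<n}$ for $\sigma<n$.  The second gives $UJ=0$.

From the definition, $(u\eps)*\eta=u\eta$ for $u\in U$ and $\eta\in N^*$.  The
ideal $M$ is spanned by the elements $u\eps$, which act nilpotently, and the
elements with $\eta^\sharp=0$, whose squares vanish.  So $M$ is nilpotent, and
$F(\xi)$ is defined in the algebra $(N^*,*)$.  For $v\in U$ set
\begin{equation}
 \Cas=\langle F(\xi),v\rangle,\qquad\text{so that}\qquad
 \pd_\eta\pd_\zeta\Cas=\langle F''(\xi)*\eta*\zeta,\,v\rangle .
 \label{eq:singular}
\end{equation}
For $a\in U$, condition \eqref{eq:cond} follows from the associativity of $*$.
For $a\in J$, the functional $a\eta$ vanishes on $U$.  Hence
$(a\eta)*\zeta=\zeta^\sharp a\eta=0$ for $\zeta\in M$, while
$\langle(a\eta)*\eps,v\rangle=\eta(av)=0$.  Both sides of \eqref{eq:cond} then
vanish.  So \eqref{eq:singular} is a Casimir density, and its expansion with
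$v=Pe^\nu$ is the series of~\cite{TM}.

\subsection{Examples}

\subsubsection{Compressible Reduced MHD}

The fields $(\xi^0,\dots,\xi^3)=(\omega,\mathsf v,\mathsf p,\psi)$ are the
vorticity, parallel velocity, pressure, and magnetic flux.  The only nonzero
product in $N$ is $e^1e^2=-\beta e^3$, with $\beta\neq0$.  Thus
$Y=\omega e^3-(\mathsf v\,e^2+\mathsf p\,e^1)/\beta$ and
$Y^2=-2\,\mathsf{vp}\,e^3/\beta$.  By Theorem~\ref{thm:cas} the general density
is
\[
 \omega f_0(\psi)-\beta^{-1}\mathsf{vp}\,f_0'(\psi)
 +\mathsf v f_1(\psi)+\mathsf p f_2(\psi)+f_3(\psi).
\]

\subsubsection{Leibniz Extension}

Here $e^\mu=x^\mu$ and $e_\mu=x^{n-\mu}$.  At every order, the densities are
therefore the sums over $\nu$ of the coefficient of $x^{n-\nu}$ in
\begin{equation}
 F_\nu\bigl(\xi^n+\xi^{n-1}x+\dots+\xi^0x^n\bigr),
 \label{eq:leib}
\end{equation}
with $F_\nu$ arbitrary.  The term $\nu=0$ is omitted in the solvable case.

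\section{Casimir Invariants for Low-order Extensions}
\label{sec:low}

We now go through the normal forms, in the bases of Table~\ref{tab:forms}.

\subsection{Solvable Extensions}

The matrix $g$ is nonsingular for the Leibniz extensions (including $n=1$), for
Case 2 of order three, and for Cases 1b and 3d.  The first are given by
\eqref{eq:leib}.  For the other three we insert into \eqref{eq:Cnu} the values
\begin{align*}
 \text{2:}\quad& Y=\xi^2e^1+\xi^1e^2+\xi^0e^3,
   && Y^2=2\xi^1\xi^2e^3,\\
 \text{1b:}\quad& Y=\xi^3e^1+\xi^2e^2+\xi^1e^3+\xi^0e^4,
   && Y^2=\bigl(2\xi^1\xi^3+(\xi^2)^2\bigr)e^4,\\
 \text{3d:}\quad& Y=\xi^2e^1+\xi^1e^2+\xi^3e^3+\xi^0e^4,
   && Y^2=(\xi^2)^2e^2+\bigl(2\xi^1\xi^2+(\xi^3)^2\bigr)e^4 .
\end{align*}
The only nonzero higher power is $Y^3=(\xi^2)^3e^4$ in Case 3d.

Every remaining normal form except Case 3c is a direct sum of those just
treated, so \eqref{eq:sum} applies.  For Case 3c, the symmetry of
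${W_\lambda}^{\mu\nu}\Cas_{,\mu\sigma}$ is automatic for $\nu=2,4$, and for
$\nu=1,3$ it says
\[
 \Cas_{,11}=\Cas_{,12}=\Cas_{,13}=\Cas_{,33}=0,\qquad \Cas_{,23}=\Cas_{,14}.
\]
The first four equations give
$\Cas=\xi^1f_1(\xi^4)+\xi^3G(\xi^2,\xi^4)+h(\xi^2,\xi^4)$, and the last gives
$G=\xi^2f_1'(\xi^4)+f_3(\xi^4)$.  Table~\ref{tab:solv} collects the results.

\begin{table}[htbp]
\caption{All Casimir densities of the non-Abelian solvable extensions with
$n\le4$.  The functions $f_\nu$ and $h$ are arbitrary, and an omitted argument
is $\xi^n$.  For an Abelian extension every function is a Casimir density.}
\label{tab:solv}
\medskip
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cll}\hline
$n$&Case&Density\\ \hline
2&  &$\xi^1f_1+f_2$\\ \hline
3&2 &$\xi^1f_1+\xi^2f_2+f_3$\\
 &3 &$\xi^1f_1(\xi^2)+h(\xi^2,\xi^3)$\\
 &4 &$\xi^1f_1+\frac12(\xi^2)^2f_1'+\xi^2f_2+f_3$\\ \hline
4&1b&$\xi^1f_1+\xi^2f_2+\xi^3f_3+f_4$\\
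 &2 &$\xi^1f_1(\xi^3)+\xi^2f_2(\xi^3)+h(\xi^3,\xi^4)$\\
 &3a&$\xi^1f_1(\xi^2)+h(\xi^2,\xi^3,\xi^4)$\\
 &3b&$\xi^1f_1(\xi^2)+\xi^3f_3+h(\xi^2,\xi^4)$\\
 &3c&$\xi^1f_1+\xi^2\xi^3f_1'+\xi^3f_3+h(\xi^2,\xi^4)$\\
 &3d&$\xi^1f_1+\frac12(\xi^2)^2f_1'+\xi^2f_2+\xi^3f_3+f_4$\\
 &4a&$\xi^1f_1(\xi^3)+\frac12(\xi^2)^2f_1'(\xi^3)+\xi^2f_2(\xi^3)
      +h(\xi^3,\xi^4)$\\
 &4b&$\xi^1f_1+\xi^2\xi^3f_1'+\frac16(\xi^3)^3f_1''
      +\xi^2f_2+\frac12(\xi^3)^2f_2'+\xi^3f_3+f_4$\\ \hline
\end{tabular}
\end{table}

\subsection{Semidirect Extensions}

When $g$ is singular, Section~\ref{sec:sing} shows that the only new term is a
constant multiple of $\xi^0$.  When $g$ is nonsingular, the new term is
$\Cas^0$, which is displayed in Table~\ref{tab:semi}.  Both tables agree with
those of~\cite{TM}.  Since each step above gave the general solution of
\eqref{eq:cond}, the lists are complete.

\begin{table}[htbp]
\caption{The additional density of the semidirect extensions with nonsingular
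$g$.  The function $f_0=f_0(\xi^n)$ is arbitrary.}
\label{tab:semi}
\medskip
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cll}\hline
$n$&Case&Density\\ \hline
1&  &$\xi^0f_0$\\
2&Leibniz&$\xi^0f_0+\frac12(\xi^1)^2f_0'$\\ \hline
3&2 &$\xi^0f_0+\xi^1\xi^2f_0'$\\
 &4 &$\xi^0f_0+\xi^1\xi^2f_0'+\frac16(\xi^2)^3f_0''$\\ \hline
4&1b&$\xi^0f_0+\bigl(\xi^1\xi^3+\frac12(\xi^2)^2\bigr)f_0'$\\
 &3d&$\xi^0f_0+\bigl(\xi^1\xi^2+\frac12(\xi^3)^2\bigr)f_0'
      +\frac16(\xi^2)^3f_0''$\\
 &4b&$\xi^0f_0+\bigl(\xi^1\xi^3+\frac12(\xi^2)^2\bigr)f_0'
      +\frac12\xi^2(\xi^3)^2f_0''+\frac1{24}(\xi^3)^4f_0'''$\\ \hline
\end{tabular}
\end{table}

\section{Discussion}
\label{sec:disc}

The proof explains why no parameter appears at low order.  Once a basis is
adapted to $x$, all that remains of the bracket is one quadratic form: the
product on $V$ in Section~\ref{sec:family}, or the relation in
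Section~\ref{sec:loworder}.  A complex quadratic form has no invariant besides
its rank.

The hypothesis $n\le4$ enters only through \eqref{eq:squeeze}.  At higher order
the algebras $N(p,r)$ still account for every bracket satisfying
\eqref{eq:chain}, but there are more exceptions.  It is known that the number of
normal forms remains finite for $n=5$ and is infinite for
$n\ge6$~\cite{Poonen}.

Theorem~\ref{thm:cas} settles the Casimir problem at every order when $g$ is
nonsingular.  For singular $g$ and $n>4$, formula \eqref{eq:singular} supplies
invariants under the hypotheses of~\cite{TM}, and we do not claim that it
supplies all of them.  Densities involving derivatives of the fields lie outside
the scope of both that paper and this one.

\end{document}
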